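\documentclass[12pt,a4paper]{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title{On the existence of WZ-pairs, and a barrier at $1/\pi^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A WZ-proof of a Ramanujan-like series starts from a product of Gamma functions, usually found by trial. Under a non-degeneracy condition, we determine exactly which products in two variables carry non-trivial entire WZ-pairs, and how many. The number is the corank of an explicit matrix with one column for each saddle point. We also prove that WZ-seeds with at least three parameters and a sufficiently smooth saddle locus cannot produce a Ramanujan-like series for $1/\pi^j$ with $j\geq 5$.
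\end{abstract}

Hypergeometric series. WZ-method. Ramanujan-like series

\section{Introduction}
A Ramanujan-like series for $1/\pi^j$ is an identity
\begin{equation}\label{rama}
\sum_{n=0}^{\infty} z^n \frac{(s_1)_n \cdots (s_{2j+1})_n}{(1)_n^{2j+1}}\,P(n)=\frac{c}{\pi^j},
\qquad (s)_n=\frac{\Gamma(s+n)}{\Gamma(s)},
\end{equation}
where the $s_i$ are rationals in $(0,1)$, the polynomial $P$ has degree $j$, and $z$, $c$ and the coefficients of $P$ are algebraic. The known rational examples have $j\leq 4$; see the survey \cite{cohen}.

The method of Wilf and Zeilberger \cite{wilf} was first applied to such a series in \cite{ekhad}. Guillera used it to reach $j=2$ \cite{guillera1}, and in \cite{guillera2} he turned it into a strategy. One guesses a product of Gamma functions $B(n,k)$ and solves for a certificate of a prescribed shape. If there is a solution, $B$ is called good. Au \cite{au} reached $j=3$ and $j=4$ by specializing \emph{seeds}, which are WZ-pairs with several parameters taken from classical summation theorems (see also \cite{gessel,hou}). Table I shows the three basic seeds.
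\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
seed & variables & Gamma factors & largest $j$ obtained \\
\hline\hline
Gauss ${}_2F_1$ & $4$ & $9$ & $1$ \\
Dougall ${}_5F_4$ & $5$ & $15$ & $2$ \\
Dougall ${}_7F_6$ & $6$ & $27$ & $4$ \\
\hline
\end{tabular}

\medskip Table I
\end{center}

Two questions remain: which products are good, and why does the table stop? Chen \cite{chen} described all rational WZ-pairs (see also \cite{ckw}) and left the hypergeometric case open. Closed forms of the Gauss series with one parameter are studied in \cite{ebisu,beukers,iwasaki}.

In this paper we answer the first question for non-degenerate products with any number of factors (Theorem \ref{main}). No certificate has to be computed: it is enough to evaluate some monomials at the saddle points. We answer the second question for smooth seeds and all their specializations (Theorem \ref{barrier}). Apart from one simple case, the Gamma factors of such a seed form a generalized quadrangle with $9$, $15$ or $27$ points.

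Both results have hypotheses which we have not been able to remove. Some products in \cite{guillera2}, such as the one for $z=1/4$, are degenerate. And we do not exclude a proof for $j\geq5$ by a pair which does not come from a smooth seed.

We use several ideas from elsewhere. The step function $L$ below is Landau's \cite{landau}, and the saddle equations are the Horn--Kapranov parametrization of a discriminant \cite{kapranov}. The form of the criterion was suggested by the defect of a nodal hypersurface \cite{dimca}. Its proof, by reduction modulo $p$ together with a lift modulo $p^2$, is an elementary relative of the method of Deligne and Illusie \cite{deligne}.

\section{The WZ-method}\label{wz}
Let $x$ denote $r\geq2$ variables; for $r=2$ we write $x=(n,k)$. Let $e_1,\dots,e_r$ be the standard basis of $\Z^r$, and let $S^v$ be the shift $x\mapsto x+v$. A \emph{kernel} is a function
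\begin{equation}\label{kernel}
B(x)=\frac{z^x}{\prod_{i=1}^N\Gamma(\ell_i(x)+c_i)},\qquad z^x=z_1^{x_1}\cdots z_r^{x_r},\quad z_s\in\C^*,\quad c_i\in\Q,
\end{equation}
where the $\ell_i$ are primitive integral linear forms with $\sum\ell_i=0$, and $c_i+c_{i'}\notin\Z$ whenever $\ell_i=-\ell_{i'}$. Only the shift quotients of $B$ matter. So, by the reflection and multiplication formulas, every balanced quotient of Gamma functions with integral slopes and rational constants can be replaced by a rational multiple of a kernel.

For $u\in\Z^N$ put $T_u=z^x/\prod\Gamma(\ell_i+c_i-u_i)$. Raising $u_i$ by one multiplies $T_u$ by $\ell_i+c_i-u_i-1$, and $S^vT_u=z^vT_{u-\ell(v)}$, where $\ell(v)=(\ell_i(v))_i$. Following Stirling's formula, we define
\[
\deg(RT_u)=\deg R+\sum_i\left(u_i-c_i+\tfrac12\right).
\]
The set $\cE=\bigcup_u\C[x]\,T_u$ consists of the rational multiples of $B$ which are entire functions.

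A \emph{WZ-form} \cite{zeilberger} is a family $\omega_v\in\cE$, $v\in\Z^r$, such that $\omega_{v+v'}=\omega_v+S^v\omega_{v'}$. It is \emph{trivial} if $\omega_v=S^vE-E$ for some $E\in\cE$. For $r=2$ it amounts to a \emph{WZ-pair} $G=\omega_{e_1}$, $F=\omega_{e_2}$:
\[
F(n+1,k)-F(n,k)=G(n,k+1)-G(n,k).
\]
Thus all our pairs are entire. This includes every pair which the strategy of \cite{guillera2} can produce from (\ref{kernel}), because its denominators are taken from the shift quotients of $B$.

A \emph{wall} is a hyperplane $\ell_i=a$ with $a+c_i\in\Z$. Its positive side is $\ell_i>a$, and its multiplicity is the number of indices $i$ which give it. The letters $\xi,\eta$ always denote points of $\R^r$ on no wall. We put
\[
u_i(\xi)=\lfloor\ell_i(\xi)+c_i\rfloor,\qquad T_\xi=T_{u(\xi)},\qquad T_{\xi\wedge\eta}=T_{\min(u(\xi),u(\eta))}.
\]
The zeros of $T_\xi$ are the walls which have $\xi$ on their positive side, with their multiplicities, and $S^vT_\xi=z^vT_{\xi-v}$. The \emph{Landau function}
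\begin{equation}\label{landau}
L(\xi)=\deg T_\xi=\sum_i\left(\tfrac12-\{\ell_i(\xi)+c_i\}\right)
\end{equation}
is a $\Z^r$-periodic step function with mean zero. Its values are all congruent modulo $1$.

Finally, the leading homogeneous part of $S^vB/B$ is
\[
f_v(x)=z^v\prod_i\ell_i(x)^{-\ell_i(v)}.
\]
We always assume that some $f_v$ is not identically $1$. The \emph{saddle polynomial} $W$ is the greatest common divisor of the numerators of the functions $f_v-1$.

\section{A criterion}\label{criterion}
Let $r=2$. We call the zeros of $W$ in $\mathbb{P}^1$ \emph{inner saddles}. The zero of a form $\ell$ is an \emph{edge saddle} if both $\ell$ and $-\ell$ occur among the $\ell_i$, and $f_v=1$ at that point for all $v$ with $\ell(v)=0$. We write $L_\ell$ for the part of the sum (\ref{landau}) which comes from $\pm\ell$. The kernel is \emph{non-degenerate} if
\begin{itemize}
\item[(i)] $W$ has no repeated factor and is not divisible by any $\ell_i$;
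\item[(ii)] at each edge saddle one of the two forms, which we call $\ell$, occurs only once, and $L_\ell$ jumps from $-1/2$ to $1/2$ at the walls of $\ell$.
\end{itemize}
After a unimodular change of variables, we can write all the saddles as $x_j=(t_j,1)$, $1\leq j\leq m$.

For an inner saddle let $\Sigma_j=\R^2$. For an edge saddle choose a wall of $\ell$, and let $\Sigma_j$ be the open strip between it and the nearest parallel wall on its positive side. That second wall belongs to $-\ell$, so the strip is on the positive side of both. Define
\[
\varphi_j(\xi)=\prod_{i:\ \ell_i(x_j)\neq0}\ell_i(x_j)^{-u_i(\xi)}\qquad(\xi\in\Sigma_j).
\]
We extend $\varphi_j$ by the rule $\varphi_j(\xi+v)=z^{-v}\varphi_j(\xi)$, and by $0$ outside $\Sigma_j+\Z^2$. This is consistent because $f_v(x_j)=1$ whenever $v$ preserves $\Sigma_j$.

\begin{theorem}\label{main}
Let $B(n,k)$ be a non-degenerate kernel.
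\begin{itemize}
\item[(a)] If the values of $L$ are not in $\frac12+\Z$, then every WZ-pair is trivial.
\item[(b)] Otherwise, the dimension of the space of WZ-pairs modulo trivial ones equals the dimension $\delta$ of the space of solutions $\lambda\in\C^m$ of
\begin{equation}\label{system}
\sum_{j=1}^m\lambda_j\,t_j^{\,a}\,\varphi_j(\xi)=0\qquad\text{for all $\xi$ and all integers $0\leq a\leq L(\xi)-\tfrac32$.}
\end{equation}
\item[(c)] For any $\xi$, every WZ-pair differs by a trivial pair from one with
\[
G\in\C[n,k]\,T_{\xi\wedge(\xi-e_1)},\qquad F\in\C[n,k]\,T_{\xi\wedge(\xi-e_2)},\qquad \deg G,\ \deg F\leq-\tfrac12.
\]
\end{itemize}
\end{theorem}

The system (\ref{system}) is finite, since we need only one $\xi$ in each region into which the walls cut the unit square. Part (c) accounts for the pattern observed in \cite{guillera2}. If $B=T_\xi$, the certificates need no denominators except the unsimplified ones of the shift quotients, and their degree is at most $-\frac12-L(\xi)$.

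We prove (a), (c) and the upper bound in (b) in Sect. \ref{necessity}, and the lower bound in Sect. \ref{sufficiency}.

\section{Potentials and their poles}\label{necessity}
The first three lemmas hold for every $r$. Let $\cK\supset\C(x)$ be the field of formal series $\sum_{d\leq d_0}h_d$, where the \emph{term} $h_d$ is a homogeneous rational function of degree $d$. The shifts act on $\cK$ by Taylor's formula.

For an irreducible form $w$, let $\cO_w$ be the ring of series whose terms have no pole along $w=0$. We call these series \emph{regular}. An affine function whose linear part is not a multiple of $w$ is a unit of $\cO_w$, and $\bigcap_w\cO_w=\C[x]$. The \emph{first polar term} of a series is its highest term which is not regular.

\begin{lemma}\label{potentials}
For every WZ-form there is a unique $H\in\cK B$ with $S^vH-H=\omega_v$ for all $v$. Moreover, there are $H_\xi\in H+\cE$ such that
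\begin{equation}\label{compat}
H_\xi-H_\eta\in\C[x]\,T_{\xi\wedge\eta},\qquad S^vH_\xi-H_{\xi-v}\in\C[x]\,T_{\xi-v}.
\end{equation}
In particular,
\begin{equation}\label{step}
S^vH_\xi-H_\xi\in\C[x]\,T_{\xi\wedge(\xi-v)}.
\end{equation}
\end{lemma}

\begin{proof}
Take $v$ with $f_v\neq1$. The operator $S^v-1$ multiplies leading terms by $f_v-1$, so it is bijective on $\cK B$. Solve $S^vH-H=\omega_v$. For any $v'$, the element $S^{v'}H-H-\omega_{v'}$ is killed by $S^v-1$, so it is zero.

For a wall $\Lambda=\{\ell_i=a\}$, let $\cE_\Lambda$ consist of the elements of $\cE$ which vanish on $\Lambda$ to at least its multiplicity. There is a constant $C$, independent of $\Lambda$, such that $S^v\omega_{\pm e_s}\in\cE_\Lambda$ whenever $\ell_i(v)<-a-C$. Two lattice points can be joined by unit steps which stay near the segment between them. Hence, after enlarging $C$, the class of $\omega_v$ modulo $\cE_\Lambda$ is the same for all $v$ with $\ell_i(v)<-a-C$. Call it $\omega_\Lambda$. It is zero if $a<-C$, as we see by taking $v=0$.

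Let $Z$ be the set of walls on which $T_\xi$ vanishes. Let $J$ be the ideal of polynomials $q$ for which some $E\in\cE$ satisfies $E\equiv q\,\omega_\Lambda \pmod{\cE_\Lambda}$ for all $\Lambda\in Z$. We claim that $J$ has no zero $b\in\C^r$. If $\{\ell_i=a\}\in Z$ passes through $b$, then $\ell_i(\operatorname{Re}b-\xi)<0$. So an integer vector $v$ near a large multiple of $\operatorname{Re}b-\xi$ satisfies $\omega_v\equiv\omega_\Lambda$ for all $\Lambda\in Z$ through $b$. Only finitely many $\Lambda\in Z$ have $\omega_v\not\equiv\omega_\Lambda$. Let $q$ be the product of their equations, with multiplicities. Then $q(b)\neq0$, and $E=q\,\omega_v$ shows that $q\in J$.

Thus $1\in J$, and there is $E_\xi\in\cE$ with $E_\xi\equiv\omega_\Lambda$ for all $\Lambda\in Z$. It is unique modulo $\C[x]T_\xi$. Put $H_\xi=H+E_\xi$. The rational function $(E_\xi-E_\eta)/T_{\xi\wedge\eta}$ is entire, so it is a polynomial. Also $\omega_v+S^vE_\xi$ has the property which defines $E_{\xi-v}$, because $\omega_v+S^v\omega_{v'}=\omega_{v+v'}$. This proves (\ref{compat}).
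\end{proof}

\begin{lemma}\label{nopole}
Suppose that some $v$ satisfies $\ell_i(v)\leq0$ for all $\ell_i$ proportional to $w$, and that $f_v$ is not identically $1$ on $w=0$. Then $H_\xi/T_\xi\in\cO_w$.
\end{lemma}

\begin{proof}
The shift $S^v$ preserves $\cO_wT_\xi$, and by (\ref{step}) this module contains $S^vH_\xi-H_\xi$. If $h$ were the first polar term of $H_\xi/T_\xi$, then $(f_v-1)h$ would be regular, which is impossible.
\end{proof}

The lemma applies if $w\nmid W\prod\ell_i$. It applies if $w=\ell_i$ and $-\ell_i$ does not occur, since then $f_v$ vanishes on $w=0$ when $\ell_i(v)<0$. For $r=2$ it also applies if both $\pm w$ occur but do not give an edge saddle.

\begin{lemma}\label{inner}
Let $w$ be a simple factor of $W$, not proportional to any $\ell_i$. Let $X\in\cK T_u$ satisfy $S^vX-X\in\cO_wT_u$ for all $v$. If $X/T_u$ has a first polar term $h$, then its pole is simple and $\deg(hT_u)=-\frac12$. For $r=2$ the same holds in characteristic $p>2$, with the equality replaced by a congruence modulo $p$.
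\end{lemma}

\begin{proof}
Replacing $c_i$ by $c_i-u_i$ and dropping regular terms, we may suppose that $X=(h+h'+\cdots)B$ with $\deg h'=\deg h-1$. We have
\begin{equation}\label{bv}
\frac{S^vB}{B}=f_v\,(1+b_v+\cdots),\qquad b_v=-\sum_i\frac{\ell_i(v)}{\ell_i}\left(c_i-\frac12+\frac{\ell_i(v)}2\right).
\end{equation}
Hence $(f_v-1)h$ and $(1-f_v^{-1})h'+\partial_vh+b_vh$ are regular. Some $f_v-1$ has a simple zero along $w$, so $wh$ and $w^3h'$ are regular.

Put $\psi_s=(f_{e_s}-1)-\frac12(f_{e_s}-1)^2$ and $\psi_v=\sum v_s\psi_s$. Then $1-f_v^{-1}\equiv\psi_v-\frac12\psi_v^2\pmod{w^3}$. Taking the part which is odd in $v$, we find that
\begin{equation}\label{odd}
\psi_vh'+\partial_vh-h\sum_i\left(c_i-\tfrac12\right)\frac{\ell_i(v)}{\ell_i}
\end{equation}
is regular. This is linear in $v$, so we may substitute $x$ for $v$. With $\Phi=\sum x_s\psi_s$ and $\theta=\deg(hB)$, Euler's formula shows that
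\begin{equation}\label{euler}
\Phi h'+\theta h\quad\text{is regular.}
\end{equation}
Since $\sum_sx_s\,\partial_vf_{e_s}/f_{e_s}=-\sum_i\ell_i(v)=0$, we have $\partial_v\Phi\equiv\psi_v\pmod{w^2}$. Choose $v$ with $w\nmid\partial_vw$. Both $\Phi$ and $\partial_v\Phi$ vanish along $w$. So $\Phi=qw^2$ with $q$ regular, and $\psi_v\equiv2qw\,\partial_vw\pmod{w^2}$.

Multiplying (\ref{odd}) by $w^2$ and (\ref{euler}) by $w$, we obtain
\[
2qw^3h'\equiv wh,\qquad qw^3h'\equiv-\theta\,wh\pmod w.
\]
As $wh\not\equiv0$, this gives $\theta=-\frac12$.
\end{proof}

From here to the end of Sect. \ref{sufficiency}, $B$ is a non-degenerate kernel in two variables.

\begin{lemma}\label{edge}
Let $w=\ell$ give an edge saddle with strip $\Sigma$, and suppose that some $H_\xi/T_\xi$ is not regular. For $\xi\in\Sigma+\Z^2$, the series $H_\xi/T_\xi$ has a first polar term $h$, its pole is simple, and $\deg(hT_\xi)=-\frac12$. For the other $\xi$, every polar term $h$ has $\deg(hT_\xi)<-\frac12$.
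\end{lemma}

\begin{proof}
Choose coordinates with $\ell=n$, let $-n$ occur $\nu\geq1$ times, and put $f=f_{e_1}$, $g=f_{e_2}$.

If $\xi\notin\Sigma+\Z^2$, take $\eta$ in the nearest translate of $\Sigma$ in the direction of decreasing $n$. Among the parallel walls, only walls of $-n$ separate the two points. So $T_{\xi\wedge\eta}/T_\xi$ is a unit of $\cO_w$, and $T_\eta/T_\xi$ is a unit times at least one factor $n+\text{const}$. By (\ref{compat}), $H_\xi/T_\xi\equiv(T_\eta/T_\xi)(H_\eta/T_\eta)$ modulo $\cO_w$. Therefore the claim for $\xi$ follows from the claim for $\eta$, and $H_\xi/T_\xi$ is regular if $H_\eta/T_\eta$ is. By (\ref{compat}) again, it is enough to consider one $\xi\in\Sigma$.

Write $H_\xi/T_\xi\equiv X=h+h'+\cdots$ modulo $\cO_w$, where $h$ is the first polar term and has degree $d$. Let $n+\gamma=0$ be the wall of $\ell$ which bounds $\Sigma$. By (\ref{step}) with $v=e_1$,
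\[
(n+\gamma)X-D\,S^{e_1}X\in\cO_w,\qquad D=(n+\gamma)\frac{S^{e_1}T_\xi}{T_\xi}=nf+D_0+\cdots.
\]
Here $D$ is a unit times $\nu$ factors $n+\text{const}$. The function $1-f$ is a unit: for $\nu\geq2$ because $f$ vanishes at $n=0$, and for $\nu=1$ because $n\nmid W$. The two highest terms show that
\[
n(1-f)h\qquad\text{and}\qquad n(1-f)h'+\gamma h-D_0h-nf\,\partial_nh
\]
are regular. So $nh$ and $n^2h'$ are regular. If $\nu\geq2$, then $n\mid f$ and $n\mid D_0$, so $nh'+\gamma h$ is regular too.

By (\ref{step}) with $v=e_2$, the function $(g-1)h'+g(\partial_kh+bh)$ is regular, where $b$ is $b_{e_2}$ of (\ref{bv}) for the constants $c_i-u_i(\xi)$. Write $L(\xi)=L'+L''$, where $L''$ is the sum of $u_i(\xi)-c_i+\frac12$ over the forms $\pm n$. The other forms add up to $(\nu-1)n$, so
\[
g-1=-(\nu-1)\,n/k+O(n^2),\qquad b=L'/k+O(n).
\]
Also $\partial_kh-(d+1)h/k$ is regular. Hence $(\nu-1)\gamma+d+1+L'=0$, that is,
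\[
\deg(hT_\xi)=L''-(\nu-1)\gamma-1.
\]
On $\Sigma$ we have $L_\ell=L''+(\nu-1)n$. Condition (ii) therefore says that $L''-(\nu-1)\gamma=\frac12$.
\end{proof}

We can now prove the first half of Theorem \ref{main}. By Lemmas \ref{nopole}--\ref{edge}, the terms of $H_\xi/T_\xi$ of degree greater than $-\frac12-L(\xi)$ have no poles, so they are polynomials. We subtract them, which preserves (\ref{compat}). Then $\deg H_\xi\leq-\frac12$, and (\ref{step}) gives (c).

Let $h_\xi$ be the term of degree $-\frac12-L(\xi)$, or $0$ if this number is not an integer. It has at most simple poles, all at the saddles. By (\ref{compat}) and Lemma \ref{edge}, there are numbers $\lambda_j$, independent of $\xi$ and linear in the pair, such that
\[
\operatorname*{Res}_{n=t_j}h_\xi(n,1)=\lambda_j\,\varphi_j(\xi).
\]
If $a\leq L(\xi)-\frac32$, then $n^ah_\xi(n,1)=O(n^{-2})$, and the residue theorem gives (\ref{system}). If $\lambda=0$, the lemmas show that no term of $H_\xi/T_\xi$ has a pole. Then $H\in\cE$ and the pair is trivial. This proves (a), and shows that the dimension in (b) is at most $\delta$.

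\section{A construction modulo $p$}\label{sufficiency}
It remains to produce WZ-pairs from solutions of (\ref{system}). In characteristic $p$ we can write their potentials down as rational multiples of $B$.

\medskip\noindent\textbf{\textit{Step 1: Reduction.}}
Fix $\xi_0$. Let $V$ be the space of WZ-pairs of the shape in (c) for $\xi=\xi_0$, but with the weaker bound $N/2$ for the degrees. It is the solution space of a finite linear system. Let $V_0$ be the subspace of trivial pairs. Choose a basis of $V$ extending a basis of $V_0$, and choose elements $E_1,\dots,E_s$ of $\cE$ whose differences give the latter. We suppose that $\dim V/V_0<\delta$, and we will reach a contradiction.

By a theorem of Cassels \cite{cassels}, a finitely generated field of characteristic zero embeds in $\Q_p$ for infinitely many $p$, in such a way that finitely many prescribed non-zero elements become units. We take a field containing all the data above and a root of unity whose order is a common denominator of the $c_i$. Then $(p-1)c_i\in\Z$.

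As prescribed elements we take the $z_s$, the differences $t_j-t_{j'}$, the non-zero numbers among the $t_j$ and $\ell_i(x_j)$, a non-zero derivative of some $f_v$ at each inner saddle, and a non-zero value of some $f_v-1$. We add the non-zero coefficients and minors of the linear system, the basis and the $E_i$. Then $V$ reduces onto the solution space $\overline V$ of the same system over $\Fp$, and the reduction $\overline V_0$ of $V_0$ has codimension less than $\delta$ in it.

We take $p$ large and work over $\Fp$, treating the $T_u$ as symbols subject to the rules of Sect. \ref{wz}. The solutions $\lambda\in\Fp^m$ of (\ref{system}) form a space of dimension at least $\delta$. Fix one of them.

The integers $\gamma_i=(1-p)c_i$ are congruent to $c_i$ modulo $p$. So $T=T_\gamma$ satisfies
\begin{equation}\label{Tp}
\frac{S^vT}{T}=\frac{z^v}{\prod_i(\ell_i)_{\ell_i(v)}},\qquad
\frac{T_\xi}{T}=\prod_i\prod_{h=1}^{u_i(\xi)-\gamma_i}(\ell_i-h),
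\end{equation}
with the usual convention for products of negative length. The signed number of multiples of $p$ in the inner range is $\lfloor(u_i(\xi)-\gamma_i)/p\rfloor=u_i(\xi/p)$. Hence
\begin{equation}\label{Psi}
\frac{T}{T_\xi}=\Psi_\xi\prod_i\ell_i^{-u_i(\xi/p)},
\end{equation}
where $\Psi_\xi$ is a product of powers of factors $\ell_i-h$ with $p\nmid h$. For $y\in\Z^2$ we have $\Psi_{\xi+py}=\Psi_\xi\prod(1-\ell_i^{p-1})^{-\ell_i(y)}$.

\medskip\noindent\textbf{\textit{Step 2: A function for each saddle.}}
For the saddle $x_j$ choose $v\in\Z^2$ with $v\equiv x_j\pmod{p^2}$. For an edge saddle we also require $\ell(v)=0$. Put $a_i=\ell_i(v)$. These integers add up to $0$, and each is zero or prime to $p$. Let $N_j$ be the number of non-zero ones, and define
\[
\kappa(\sigma)=\sum_i\left\lceil\frac{a_i\sigma}{p}\right\rceil,\qquad
U_j(k)=\prod_{\sigma=1}^{p-1}\left(1-\frac k\sigma\right)^{\kappa(\sigma)}\in\Fp(k).
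\]

\begin{lemma}\label{U}
We have $U_j(k+1)/U_j(k)=z^{-v}\prod_i(a_ik)_{a_i}$ and $\deg U_j=N_j(p-1)/2$. For $q\leq N$, the coefficient of $k^q$ in $U_j$ is $P_q(t_j)$, where $P_q$ is a polynomial of degree at most $q$ which does not depend on $j$.
\end{lemma}

\begin{proof}
The function $\kappa$ has period $p$, and $\kappa(0)=0$. The order of $(ak)_a$ at $k=\sigma$ is $\lceil a(\sigma+1)/p\rceil-\lceil a\sigma/p\rceil$. So the two sides of the first identity have the same zeros and poles. Their leading coefficients agree because $f_v(x_j)=1$.

For $p\nmid a$ put $\kappa_a(\sigma)=\lceil a\sigma/p\rceil$. The numbers
\[
\sigma'=p\,\kappa_a(\sigma)-a\sigma=-a\sigma\left(1-\frac{p\,\kappa_a(\sigma)}{a\sigma}\right),\qquad 1\leq\sigma\leq p-1,
\]
are a permutation of $1,\dots,p-1$. Adding them, and summing over $i$, gives the degree. Comparing $\prod\sigma'$ with $\prod\sigma$, and $\sum\sigma'^{\,1-q}$ with $\sum\sigma^{1-q}$, modulo $p^2$ gives the congruences of Lerch and Voronoi
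\[
\sum_\sigma\frac{\kappa_a(\sigma)}{\sigma}\equiv a\,Q(a),\qquad
\sum_\sigma\frac{\kappa_a(\sigma)}{\sigma^q}\equiv-\beta_q\,\big((-a)^q+a\big)\pmod p\qquad(2\leq q\leq N).
\]
Here $Q(a)=(a^{p-1}-1)/p$ and $\beta_q=\frac1{(q-1)p}\sum\sigma^{1-q}\in\Z_p$.

Now sum over $i$. For $q\geq2$ we get $-\beta_q\sum_i(-\ell_i(t_j,1))^q$. For $q=1$, recall that $Q$ is a homomorphism from $(\Z/p^2\Z)^*$ to $\Fp$. The equation $f_v(x_j)=1$ holds in $\Z_p$, so $\prod a_i^{a_i}\equiv z^v\pmod{p^2}$, and the sum is $t_jQ(z_1)+Q(z_2)$.

In both cases $\sum_\sigma\kappa(\sigma)\sigma^{-q}$ is a polynomial in $t_j$ of degree at most $q$, independent of $j$. Newton's identities finish the proof.
\end{proof}

\noindent\textbf{\textit{Step 3: The potentials.}}
Fix $j$. Let $\sum'$ run over the $i$ with $\ell_i(x_j)\neq0$, and let $\sum''$ and $\prod''$ run over the others. If $\eta=\xi/p$ lies in $\Sigma_j$, put
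\begin{equation}\label{rho}
\rho_j^\xi(k)=\lambda_j\,\varphi_j(\eta)\,k^{\frac12-L(\eta)}\,(1-k^{p-1})^{\epsilon_j}\,U_j(k)\,\Psi_\xi(t_jk,k),
\qquad Y_j^\xi=\frac{\rho_j^\xi(k)\,T_\xi}{n-t_jk},
\end{equation}
where $\epsilon_j=\frac12-L(\eta)+\sum'u_i(\eta)$. Otherwise put $Y_j^\xi=0$. By (\ref{Psi}), $\rho_j^\xi$ is the restriction of $\lambda_jX_j/T_\xi$ to the line $n=t_jk$, where
\[
X_j=(k-k^p)^{\epsilon_j}\,U_j(k)\,T\,{\prod}''\ell_i^{u_i(\eta)}.
\]
Neither $\epsilon_j$ nor $X_j$ depends on $\eta\in\Sigma_j$.

Let $\cG_j$ be the group generated by the vector $v$ of Step 2 and the vectors $py$, where $y\in\Z^2$ preserves $\Sigma_j$. For an inner saddle it is the stabilizer of the line $n=t_jk$ modulo $p$. For an edge saddle it is the kernel of $\ell$. On that line we have $S^vX_j/X_j=1$, by (\ref{Tp}) and Lemma \ref{U}. We also have
\[
\frac{S^{py}X_j}{X_j}=z^{y}\prod_i(\ell_i^p-\ell_i)^{-\ell_i(y)},
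\]
which restricts to $f_y(x_j)=1$. Therefore $S^yY_j^{\xi+y}=Y_j^\xi$ for $y\in\cG_j$, and we can define
\begin{equation}\label{Hp}
H_\xi=\sum_{j=1}^m\ \sum_{y\in\Z^2/\cG_j}S^yY_j^{\xi+y}.
\end{equation}
Clearly $S^yH_\xi=H_{\xi-y}$ for all $y\in\Z^2$.

Each summand has the form $\rho(k)T_\xi/(n-t_jk+b)$, where $b$ and the poles of $\rho$ lie in $\Fp$. Suppose that $\lambda_j\neq0$. An inner saddle contributes $p$ summands. An edge saddle contributes one for each integer value of $\ell(y)$ in an interval of length $p\,\tau_j$, where $0<\tau_j<1$ is the length of $\ell(\Sigma_j)$. In both cases different summands have different lines $n-t_jk+b=0$.

\medskip\noindent\textbf{\textit{Step 4: $H_\xi/T_\xi$ has no pole along any line $k=k_0$.}}
Group the summands according to the point $(n_0,k_0)\in\Fp^2$ through which their line passes. After a shift, it is enough to treat the group at the origin, for every $\xi$.

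This group contains at most one summand for each $j$, and we can take its $y$ in $p\Z^2$. By (\ref{rho}) and the translation rules for $\varphi_j$ and $\Psi_\xi$, its sum divided by $T_\xi$ is
\[
k^{\frac12-L(\eta)}\left(\sum_j\lambda_j\,\varphi_j(\eta)\,\frac{U_j(k)\,\Psi_\xi(t_jk,k)}{n-t_jk}+O(k^{p-1})\right),\qquad\eta=\xi/p.
\]
By Lemma \ref{U}, for $q\leq N$ the coefficient of $k^q$ in the fraction is a polynomial in $t_j$ of degree at most $q$, whose coefficients lie in $\Fp(n)$ and do not depend on $j$. By (\ref{system}), the sum over $j$ vanishes for $q\leq L(\eta)-\frac32$. So no negative power of $k$ remains.

\medskip\noindent\textbf{\textit{Step 5: $(H_\xi-H_{\xi'})/T_{\xi\wedge\xi'}$ is a polynomial.}}
By Step 4 and (\ref{Hp}), it is enough to show that $(Y_j^\xi-Y_j^{\xi'})/T_{\xi\wedge\xi'}$ has no pole along $n=t_jk$, for all $\xi$ and $\xi'$.

If $\xi/p$ and $\xi'/p$ both lie in $\Sigma_j$, then both residues equal the restriction of $\lambda_jX_j/T_{\xi\wedge\xi'}$. If only $\xi/p$ does, then $\xi'/p$ is on the negative side of a wall bounding the strip. So $u_i(\xi/p)>u_i(\xi'/p)$ for some $\ell_i=\pm\ell$. Then $\ell$ divides $T_\xi/T_{\xi\wedge\xi'}$, which cancels the pole.

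\medskip\noindent\textbf{\textit{Step 6: Degrees.}}
Put $L''(\xi)=\sum''(u_i(\xi)-c_i+\frac12)$, so that $\epsilon_j=\frac12-L''(\eta)-\sum'(\frac12-c_i)$. If $Y_j^\xi\neq0$, then
\[
\deg Y_j^\xi=p\,\epsilon_j+\frac{N_j(p-1)}2+{\sum}'(\gamma_i-u_i(\xi))+L(\xi)-1=\frac p2-1+L''(\xi)-pL''(\eta).
\]
For an inner saddle this is $p/2-1$. For an edge saddle we may replace $L''$ by $L_\ell$, because their difference is a linear form. We have $L_\ell\geq\frac12$ on the strip, by the last lines of the proof of Lemma \ref{edge}. So in this case the degree is less than $N/2$.

Now let $H=H_{\xi_0}$ and expand $H/T_{\xi_0}$ in $\cK$. By Step 4, its terms have poles only at the saddles. By Step 5, Lemma \ref{inner} applies at each inner saddle. For the first polar term $h$ there, $\deg(hT_{\xi_0})$ is less than $p/2$ and congruent to $-\frac12$ modulo $p$. So it is at most $-\frac12$.

Consequently the part of $H$ of degree greater than $N/2$ is a polynomial multiple of $T_{\xi_0}$. Subtract it, and call the result $H^*$. The differences of $H^*$ form an element of $\overline V$, which depends linearly on $\lambda$.

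Since $\overline V_0$ has codimension less than $\delta$, some $\lambda\neq0$ gives an element of $\overline V_0$. Then $H^*$ minus a combination of $E_1,\dots,E_s$ is invariant under all shifts. It is zero, because some $f_v\neq1$. So the number of polar lines of $H/T_{\xi_0}$ is bounded independently of $p$. But by Step 3 this number is at least a fixed positive multiple of $p$. This contradiction completes the proof of Theorem \ref{main}. \qed

\section{Two examples}
\textbf{\textit{Example 1:}} The series
\[
\sum_{n=0}^\infty\frac1{2^n}\frac{(\frac12)_n(\frac13)_n(\frac23)_n}{(1)_n^3}(6n+1)=\frac{3\sqrt3}{\pi}
\]
received its first WZ-proof in \cite{guillera2}. Up to a constant, the product used there is
\[
2^{-n}4^k\,\frac{\Gamma(n+k+\frac12)\,\Gamma(n+\frac13)\,\Gamma(n+\frac23)\,\Gamma(k+\frac13)\,\Gamma(k+\frac23)}{\Gamma(n+k+1)\,\Gamma(n+2k+1)\,\Gamma(n+1)}.
\]
We show that it has a non-trivial WZ-pair, unique up to scaling and trivial pairs, without computing one. We have
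\[
f_{e_1}=\frac{n}{2(n+2k)},\qquad f_{e_2}=\frac{4k^2}{(n+2k)^2},\qquad W=n+4k.
\]
There is an inner saddle $(-4,1)$ and an edge saddle $(0,1)$, whose strip is $0<n<\frac13$. The forms $\pm(n+k)$ give no saddle, since $f_{(1,-1)}(1,-1)=-\frac18$. Conditions (i) and (ii) hold. On the unit square,
\[
L=\tfrac32+\lfloor n+2k\rfloor-\lfloor3n\rfloor-\lfloor3k\rfloor-\varepsilon,
\]
where $\varepsilon=1$ if $\{n+k\}>\frac12$, and $\varepsilon=0$ otherwise.

The inequality $L\geq\frac32$ forces $2\lfloor3n\rfloor+\lfloor3k\rfloor<3$. Checking these four cells leaves two regions, both inside the strip and both with $L=\frac32$:
\[
n,k<\tfrac13,\ \ n+k<\tfrac12;\qquad\qquad n<\tfrac13,\ \ n+2k>2.
\]
In passing from the first to the second, $\varphi_j$ is multiplied by the value of $-k^2/(n+2k)^2$ at $x_j$. This value is $-\frac14$ at both saddles. So the two equations (\ref{system}) are proportional, and $\delta=1$.

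\medskip\noindent\textbf{\textit{Example 2:}} Consider $z_1^nz_2^k\binom{n+k}{k}^s$ with $s\geq1$. Here $L=\pm s/2$, and the kernel is non-degenerate. The saddle equations fix the ratios $|n|:|k|:|n+k|$, so $m\leq2$. If $s$ is even, part (a) applies. If $s\geq5$ is odd, the equations with $a=0,1$ give $\delta=0$. So, whatever $z_1$ and $z_2$ are, non-trivial pairs can exist only for $s=1$ and $s=3$.

\section{More variables}
A seed with $r-1$ parameters is a WZ-form in $r$ variables. One obtains series from it by summing along a progression $a+nv$, with $a\in\Q^r$ and $v\in\Z^r$. Up to a factor $R(n+1)/R(n)$ with $R$ rational, the quotient of consecutive terms of such a series is $(S^vB/B)(a+nv)$. We call any series with this property a \emph{specialization} of $B$.

\begin{theorem}\label{barrier}
Let $B$ be a kernel in $r\geq4$ variables in which no two forms $\ell_i$ are opposite. Suppose that the gradient of $W$ vanishes only in codimension at least $4$ in $\C^r$. If $B$ has a non-trivial WZ-form, then $m=\deg W$ is $1$, $2$, $3$ or $5$, and $|L|\leq m-\frac12$. Every series (\ref{rama}) which is a specialization of $B$ has $j\leq m-1\leq4$.
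\end{theorem}

\begin{proof}
The form $W$ is irreducible, and it is not proportional to any $\ell_i$. By Lemmas \ref{potentials}--\ref{inner}, after subtracting polynomial terms, the leading term of $H_\xi/T_\xi$ is $P_\xi/W$. Here $P_\xi$ is a form of degree $m-\frac12-L(\xi)$, and it is not divisible by $W$ because the WZ-form is non-trivial. By (\ref{compat}),
\begin{equation}\label{indep}
P_\xi\prod_i\ell_i^{u_i(\xi)}\quad\text{is independent of $\xi$ on $W=0$.}
\end{equation}
Restrict to a general $\mathbb{P}^3$. By Bertini's theorem, $W=0$ becomes a smooth surface $\mathcal S$ of degree $m$. By a \emph{plane} we mean one of the distinct planes $\ell_i=0$.

Every plane section of $\mathcal S$ is reduced. Indeed, along a multiple component three of the four partial derivatives would vanish, and the fourth would have a zero on it. Let $C$ be a component of the section by one of our planes. Since every $f_v$ equals $1$ on $\mathcal S$, the forms $\ell_i$ which vanish on $C$ add up to zero. No two of them are opposite, so $C$ lies in at least three planes, and it is a straight line. By a \emph{line} we mean one of these components. Each plane contains exactly $m$ lines.

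\emph{There are at least $m(2m-1)$ lines.} Fix a plane $\Pi$. For each line $C\subset\Pi$ and each plane $\Pi'\neq\Pi$ through $C$, take the $m-1$ other lines $C'$ of $\Pi'$. None of them lies in $\Pi$. If one $C'$ arose from two different lines $C$, both would pass through the point $C'\cap\Pi$. We would have three concurrent lines on $\mathcal S$ which are not coplanar, and this is impossible at a smooth point. So the $C'$ are all different, and there are at least $m+2m(m-1)$ lines.

\emph{There are at most $m(2m-1)$ lines.} Let $L_C$ and $L_\Pi$ be the parts of the sum (\ref{landau}) which come from the forms vanishing on $C$ and on $\Pi$. The forms vanishing on $C$ add up to zero, so (\ref{indep}) shows that the order of $P_\xi$ along $C$ is $\alpha_C-L_C(\xi)$ for a constant $\alpha_C$. Thus $\alpha_C\geq\sup L_C$. By B\'ezout's theorem,
\[
\sum_C\big(\alpha_C-L_C(\xi)\big)\leq m\left(m-\tfrac12-L(\xi)\right).
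\]
Averaging over $\R^r/\Z^r$ gives $\sum_C\alpha_C\leq m(m-\frac12)$.

Let $\Pi=\{\ell=0\}$ contain $C$. The mean of $L_C$ over a general coset of the subtorus $\ell=0$ is the value of $L_\Pi$ on that coset. So $\sup L_C\geq\mu$, where $\mu=\sup L_\Pi$. Now $L_\Pi$ has mean zero and is uniformly distributed modulo $1$. It is at most its representative modulo $1$ in $(\mu-1,\mu]$, whose mean is $\mu-\frac12$. Hence $\mu\geq\frac12$, with equality only if $|L_\Pi|\leq\frac12$. So $\alpha_C\geq\frac12$, and the bound follows.

Both counts are therefore equalities. For $m\geq2$, equality in the first says that each line lies in exactly three planes. It also says that, given a plane $\Pi$ and a line $C'\not\subset\Pi$, exactly one plane through $C'$ shares a line with $\Pi$. So the planes and the lines are the points and the blocks of a generalized quadrangle of order $(s,t)=(2,m-1)$, which has $6m-3$ points. In a generalized quadrangle $s+t$ divides $st(s+1)(t+1)$, and $t\leq s^2$ if $s>1$ \cite[1.2.2 and 1.2.3]{payne}. Hence $m\in\{2,3,5\}$.

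Equality in the second count gives $L_C\leq\frac12$ and $|L_\Pi|\leq\frac12$. So $L_\Pi$ jumps from $-\frac12$ to $\frac12$ at each of its walls. The mean of $L_C$ along the positive side of such a wall is then $\frac12$, and so $L_C=\frac12$ all along that side. On the negative side $L_C=-\frac12$. Every region cut out by the walls of $L_C$ touches one of them, so $|L_C|=\frac12$. Finally $mL=\sum_CL_C$, which gives $|L|\leq m-\frac12$.

For the last claim, count the poles minus the zeros, at integer values of $n$, of the quotient of consecutive terms. A factor $R(n+1)/R(n)$ contributes $0$. For (\ref{rama}) the count is $2j+1$. For $(S^vB/B)(a+nv)$ it is $\sum_{i\in I}\operatorname{sign}\ell_i(v)$, where $I=\{i:\ell_i(a)+c_i\in\Z\}$.

Let $y=v\pm y'$, with $y'$ small and general. Choose the sign so that the $i\in I$ with $\ell_i(v)=0$ make a non-negative contribution to $\sum_{i\in I}\operatorname{sign}\ell_i(y)$. Then, for small $\varepsilon>0$,
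\[
2j+1\leq\sum_{i\in I}\operatorname{sign}\ell_i(y)=L(a+\varepsilon y)-L(a-\varepsilon y)\leq2m-1.\qedhere
\]
\end{proof}

The values $m=2,3,5$ give $6m-3=9,15,27$ and $m-1=1,2,4$, which are the last two columns of Table I. For Dougall's ${}_7F_6$ the $27$ forms are, up to a common sign, $y_i\pm y_0$ and $-y_i-y_{i'}$, where $1\leq i\neq i'\leq6$ and $y_1+\cdots+y_6=0$. The saddle polynomial is $\sigma_3\,y_0^2+\sigma_5$, where the $\sigma_q$ are the elementary symmetric functions of $y_1,\dots,y_6$. This is the quintic invariant of the Weyl group of $E_6$, whose singular locus in $\mathbb{P}^5$ consists of $120$ lines \cite{hunt}. So the smoothness hypothesis holds for this seed, and the series for $1/\pi^4$ which Au \cite{au} obtains from it reach the bound.

\end{document}
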